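\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Superpatterns of irreducible spectrally arbitrary patterns]{On superpatterns of irreducible spectrally arbitrary sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sign pattern of order $n$ is spectrally arbitrary if every monic real polynomial of degree $n$ is the characteristic polynomial of a matrix with those signs. The superpattern conjecture of Drew, Johnson, Olesky and van den Driessche asserts that this property survives when zeros are replaced by nonzero signs. Shitov refuted it with a direct sum of six blocks, which leaves the question for irreducible patterns. We give an irreducible counterexample of every order $n\geq 8$. Moreover, we show that no monotonicity remains at all: for suitable zero positions of a suitable irreducible pattern, the subsets that can be filled to obtain a spectrally arbitrary pattern form any prescribed family. The same holds for zero-nonzero patterns over every infinite field. Our main tool is a description, in terms of commutators, of the kernel of the differential of the characteristic polynomial. Finally, we construct an irreducible spectrally arbitrary zero-nonzero pattern that has no spectrally arbitrary signing.
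\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
In many linear systems one knows which variables act on each other, and whether each action is positive or negative, but not how strong it is. This information is a directed graph with signed edges, and one may ask which spectra are compatible with it. We study the graphs that are compatible with every spectrum, and what happens to them when edges are added. Our method is adapted from the work of Baaijens and Draisma \cite{BD} on linear compartment models.

\subsection{Problem description}
Write $[n]=\{1,\ldots,n\}$. A \emph{sign pattern} of order $n$ is a directed graph $G$ on $[n]$, with loops allowed but without multiple edges, in which each edge has a sign. The edge $j\to i$ corresponds to position $(i,j)$ of a matrix. We associate three sets of $n\times n$ matrices to $G$:
\begin{itemize}
\item the vector space $\Theta_G$ of matrices that vanish outside the edges of $G$, over a field that will be clear from the context;
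\item for a field $F$, the set $Q_F(G)$ of matrices over $F$ whose nonzero entries are exactly those at the edges of $G$;
\item the set $Q(G)\subseteq Q_\RR(G)$ of matrices whose nonzero entries have the signs prescribed by $G$.
\end{itemize}
The set $Q_F(G)$ depends only on the graph without its signs, which is called the \emph{zero-nonzero pattern} of $G$. A \emph{signing} of a zero-nonzero pattern is a choice of signs for its edges.

The pattern $G$ is \emph{spectrally arbitrary} if every monic real polynomial of degree $n$ is the characteristic polynomial of a matrix in $Q(G)$. Its zero-nonzero pattern is \emph{spectrally arbitrary over $F$} if the same holds for polynomials over $F$ and matrices in $Q_F(G)$.

\begin{ex}\label{ex:T2}
The matrix
\[
\begin{bmatrix}\alpha&-\mu\\ \kappa&-\beta\end{bmatrix}
\]
has characteristic polynomial $s^2+(\beta-\alpha)s+\kappa\mu-\alpha\beta$. To obtain $s^2+\gamma_1s+\gamma_2$, take $\kappa=1$, $\beta=\alpha+\gamma_1$ and $\mu=\gamma_2+\alpha\beta$. All four parameters are positive when $\alpha$ is large, so this sign pattern is spectrally arbitrary. Over any field they are nonzero for all but finitely many $\alpha$.
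\end{ex}

We call $G$ \emph{irreducible} if it is strongly connected. If $G'$ arises from $G$ by adding signed edges between existing vertices, then $G'$ is a \emph{superpattern} of $G$ and $G$ is a \emph{subpattern} of $G'$. A spectrally arbitrary pattern is \emph{minimal} if no proper subpattern is spectrally arbitrary.

A new edge supplies a new parameter, which may be taken as small as we like, so one expects it to do no harm. The paper that introduced spectrally arbitrary patterns made this precise.

\begin{conj}[{\cite[Conj.~16]{DJOD}}]\label{conj:super}
Every superpattern of a minimal spectrally arbitrary sign pattern is spectrally arbitrary.
\end{conj}

The problem we consider is whether Conjecture~\ref{conj:super} holds for irreducible patterns.

\subsection{Previous work}\label{sec:previous}
The standard way to prove that a pattern is spectrally arbitrary is the nilpotent-Jacobian method \cite{DJOD,BMOD}, recalled in Theorem~\ref{thm:NJ}. Whenever it applies, it proves the same for all superpatterns. Garnett and Shader \cite{GS1,GS2} expressed its hypothesis in terms of the centralizer of a nilpotent matrix. That condition is now studied as the non-symmetric strong spectral property \cite{FHLS,KO}. Conjecture~\ref{conj:super} has been confirmed for many classes of patterns, among them stars \cite{MTD}, and there are operations that enlarge a pattern while retaining the nilpotent-Jacobian hypothesis \cite{KSVW,ODV}. We refer to \cite{COD,CF} for surveys and to \cite{CM} for zero-nonzero patterns. McDonald and Melvin \cite{MM} showed that the analogue of the conjecture fails over the field with three elements.

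The closest earlier result is due to Shitov \cite{Shitov}, who disproved Conjecture~\ref{conj:super} with a reducible pattern of order $16$. It is the direct sum of a block of order $6$ and five blocks of order $2$. The large block is not spectrally arbitrary. However, every real polynomial of degree $16$ has a factor that this block can realize, and the small blocks realize the rest. An irreducible pattern offers no such choice of a factor, and to our knowledge no irreducible counterexample was known over $\RR$. We borrow one feature of Shitov's block: two coefficients of the characteristic polynomial have a common factor that vanishes on the nilpotent matrices.

Our general construction rests on an idea from \cite[Section~3]{BD}. There the kernel of the differential of a characteristic polynomial map is identified with a space of commutators $[X,A]$. A rank question thereby becomes the question of which commutators fit a given zero pattern, and graphs with the desired rank are then built by attaching ears \cite[Section~4]{BD}. In that setting a commutator that fits the pattern, other than those coming from diagonal $X$, is an obstruction to identifiability. We shall create such a commutator on purpose and use it to correct signs.

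\subsection{Organization of this paper}
Section~\ref{sec:coefficients} collects the facts about characteristic polynomials that we need. In Section~\ref{sec:criterion} we use commutators and ears to reduce the construction of irreducible spectrally arbitrary patterns to a problem about paths in acyclic graphs. Section~\ref{sec:constructions} contains three constructions. The first gives our main result.

\begin{thm}\label{thm:main}
Let $k\geq1$ and let $\calF$ be any family of subsets of $[k]$. There is an irreducible sign pattern $G$ with $k$ distinguished non-edges, numbered $1,\ldots,k$, that has the following property. Let $J\subseteq[k]$, and let $G_J$ be obtained from $G$ by adding the edges numbered by $J$, with arbitrary signs.
\begin{enumerate}
\item If $J\in\calF$, then $G_J$ is spectrally arbitrary, and its zero-nonzero pattern is spectrally arbitrary over every infinite field.
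\item If $J\notin\calF$, then $Q_F(G_J)$ contains no nilpotent matrix, for any field $F$, and $Q_\RR(G_J)$ contains no matrix whose eigenvalues all lie on the imaginary axis.
\end{enumerate}
\end{thm}

The case $k=1$, $\calF=\{\emptyset\}$ gives an irreducible spectrally arbitrary pattern with a superpattern that does not even allow every inertia. Taking for $\calF$ the sets of even size, we see that spectral arbitrariness can be lost and regained any number of times as edges are added one by one.

These patterns are large. The second construction compresses the mechanism behind them into small ones, and also takes care of minimality.

\begin{thm}\label{thm:small}
For every $n\geq8$ there is an irreducible spectrally arbitrary sign pattern $S_n$ of order $n$ such that, after one particular edge is added with either sign, no matrix with the resulting pattern has $0$ as a multiple eigenvalue. Every spectrally arbitrary subpattern of $S_n$ is irreducible. Hence Conjecture~\ref{conj:super} fails for an irreducible minimal pattern of every order $n\geq 8$.
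\end{thm}

The third construction shows that spectrally arbitrary zero-nonzero patterns need not come from spectrally arbitrary sign patterns. We are not aware of an earlier example of this.

\begin{thm}\label{thm:signing}
There is an irreducible zero-nonzero pattern that is spectrally arbitrary over $\RR$ but has no spectrally arbitrary signing.
\end{thm}

Section~\ref{sec:conclusions} lists some questions that remain.

\section{The coefficient map}
\label{sec:coefficients}
Let $\gl_n$ be the space of $n\times n$ matrices over a field $F$, and put $[X,A]=XA-AX$. For $A\in\gl_n$ write
\[
\chi_A(s)=\det(sI-A)=s^n+c_1(A)s^{n-1}+\cdots+c_n(A),
\]
and set $c_k(A)=0$ for $k>n$. We call $c=(c_1,\ldots,c_n)$ the \emph{coefficient map} and denote its differential at $A$ by $d_Ac$.

Given $A\in\Theta_G$, the \emph{weight} of a path or cycle in $G$ is the product of the entries of $A$ at its edges, and its \emph{length} is its number of edges. Cycles are directed and simple, and a loop is a cycle of length one. Expanding the determinant gives the classical formula
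\begin{equation}\label{eq:cycles}
c_k(A)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\bigl(-\wt(C)\bigr),
\end{equation}
where $\mathcal C$ runs over the sets of pairwise vertex-disjoint cycles of total length $k$.

\begin{thm}[{\cite{DJOD,BMOD}}]\label{thm:NJ}
If $Q(G)$ contains a nilpotent matrix $A$ such that $d_Ac$ maps $\Theta_G$ onto $\RR^n$, then $G$ and all its superpatterns are spectrally arbitrary.
\end{thm}

So in a counterexample the differential must lose rank at every nilpotent matrix with the given pattern. The following standard argument shows that a superpattern can miss only few polynomials.

\begin{prop}\label{prop:generic}
If $G'$ is a superpattern of a spectrally arbitrary pattern $G$, then $c(Q(G'))$ contains a dense open subset of $\RR^n$.
\end{prop}
\begin{proof}
By Sard's theorem the regular values of $c:Q(G)\to\RR^n$ are dense. Let $\gamma$ be one of them, and choose $A\in Q(G)$ with $c(A)=\gamma$. Let $E$ have entries $\pm1$ at the new edges, according to their signs, and zeros elsewhere. By the implicit function theorem, for all small $\varepsilon>0$ and all $\gamma'$ near $\gamma$ there is an $A'\in Q(G)$ with $c(A'+\varepsilon E)=\gamma'$. Since $A'+\varepsilon E\in Q(G')$, the set $c(Q(G'))$ contains a neighborhood of $\gamma$.
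\end{proof}

A counterexample therefore requires exact control over some coefficients, together with complete freedom in the others. The next section provides both.

\section{Reformulating spectral arbitrariness}
\label{sec:criterion}

\subsection{The kernel of the differential}
Let $e_1,\ldots,e_n$ be the standard basis of $F^n$. We say that $e_1$ is \emph{cyclic} for $A$ if $e_1,Ae_1,\ldots,A^{n-1}e_1$ is a basis. The next lemma is classical. It is used in \cite[Section~3.1]{BD} for sufficiently general complex matrices, and it also underlies \cite{GS2}. We include a proof that works over every field.

\begin{lem}\label{lem:kernel}
If $e_1$ is cyclic for $A$, then $\ker d_Ac=[\gl_n,A]$. This space consists of the matrices $C$ with $\tr(A^kC)=0$ for $0\leq k<n$.
\end{lem}
\begin{proof}
The derivative of $\chi_A(s)$ in the direction $C$ is $-\tr(\adj(sI-A)\,C)$, and
\[
\adj(sI-A)=\sum_{k=0}^{n-1}s^{n-1-k}\bigl(A^k+c_1(A)A^{k-1}+\cdots+c_k(A)I\bigr).
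\]
Hence $\ker d_Ac$ is defined by the $n$ trace equations. They are independent, since $I,A,\ldots,A^{n-1}$ are, so the kernel has dimension $n^2-n$. Every commutator $[X,A]$ satisfies these equations. A matrix $X$ commuting with $A$ is determined by $Xe_1$, so the centralizer of $A$ has dimension at most $n$. Thus $[\gl_n,A]$ has dimension at least $n^2-n$, and it equals the kernel.
\end{proof}

We deduce the single-input pole placement theorem of control theory; see \cite{Wonham}, and compare the argument with rank-one commutators in \cite[Section~3.2]{BD}.

\begin{lem}\label{lem:row}
If $e_1$ is cyclic for $A$, then the map $F^n\to F^n$, $z\mapsto c(A+e_1z^T)$, is affine and injective.
\end{lem}
\begin{proof}
The map is affine because the determinant is linear in the first row. Its linear part is $z\mapsto d_Ac(e_1z^T)$. If this vanishes at $z$, then $e_1z^T$ is a commutator with $A$, and $z^TA^ke_1=\tr(A^ke_1z^T)=0$ for $0\leq k<n$. Since $e_1$ is cyclic, $z=0$.
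\end{proof}

\subsection{Attaching ears}
We now embed a pattern in an irreducible one, in such a way that the first few coefficients are unchanged and all remaining coefficients become free.

\begin{de}\label{def:completion}
Let $H$ be a sign pattern on $[h]$, $h\geq2$, with a positive loop at $h$, and let $L\geq2$. Put $K=L+1$ and $n=hK$. The \emph{completion} $H^{(L)}$ is the sign pattern on $[n]$ that consists of a copy of $H$, with vertex $i$ placed at $iK$, and the following edges:
\begin{itemize}
\item[(E1)] a positive edge $j\to j+1$ for $1\leq j<n$;
\item[(E2)] a negative edge $j\to1$ for $K\leq j\leq n$;
\item[(E3)] a positive edge $j\to2$ for $K<j\leq n$.
\end{itemize}
For an $n\times n$ matrix $A$, let $A_H$ be its principal submatrix on $K,2K,\ldots,hK$.
\end{de}

The edges (E1) form long ears between consecutive vertices of $H$, preceded by the path $(1,2,\ldots,K)$. Each new edge has an endpoint outside $H$. The completion is irreducible, since it contains the cycle $(1,2,\ldots,n,1)$.

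\begin{prop}\label{prop:completion}
Let $G=H^{(L)}$.
\begin{enumerate}
\item Over any field, $c_k(A)=c_k(A_H)$ for all $A\in\Theta_G$ and $k\leq L$.
\item For all $B\in Q(H)$ and $\gamma_{L+1},\ldots,\gamma_n\in\RR$ there is an $A\in Q(G)$ with $A_H=B$ and $c_k(A)=\gamma_k$ for $L<k\leq n$.
\item Part (2) remains true if $\RR$ is replaced by an infinite field $F$ and $Q$ by $Q_F$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{eq:cycles} it suffices to show that every cycle that is not a cycle of $H$ has at least $K$ vertices. Each of the vertices $1,\ldots,K-1$ has only one outgoing edge. So a cycle with an edge of type (E2) contains $1,\ldots,K$, and a cycle with an edge $j\to2$ of type (E3) contains $2,\ldots,K$ and $j>K$. Now delete the edges of these two types. Then $1,\ldots,K-1$ lie on no cycle, and a cycle with an edge of type (E1) must traverse an entire ear $(iK,iK+1,\ldots,(i+1)K)$.

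(2) We first obtain the right coefficients, ignoring the signs in the first two rows. Then we correct those signs by moving along a commutator.

Let $\tilde B$ be the $n\times n$ matrix with $B$ in the rows and columns $K,2K,\ldots,hK$ and zeros elsewhere. Let $N$ be the matrix with ones at the positions $(j+1,j)$ and zeros elsewhere. For parameters $\omega$ and $\theta$, put $A_0=\tilde B+\omega N$ and define $t\in\RR^n$ by
\[
t_j=0\quad(j\leq K),\qquad t_j=1\quad(K<j<n),\qquad t_n=\theta.
\]
The vector $r^T=t^TA_0$ has entries
\[
r_j=0\quad(j<K),\qquad r_j=\omega t_{j+1}+(t^T\tilde B)_j\quad(K\leq j<n),\qquad r_n=(t^T\tilde B)_n.
\]
Here $r_n$ is an affine function of $\theta$ with slope $B_{hh}>0$. Fix $\theta>0$ such that $r_n>0$. The determinant of $[e_1,A_0e_1,\ldots,A_0^{n-1}e_1]$ is a polynomial in $\omega$ with leading term $\omega^{n(n-1)/2}$. We can therefore fix $\omega>0$ so large that $e_1$ is cyclic for $A_0$ and $r_j>0$ for all $j\geq K$.

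Let $Z$ be the space of vectors supported on $\{K,\ldots,n\}$, which has dimension $n-L$. For $z\in Z$ the matrix $A_0+e_1z^T$ lies in $\Theta_G$, so by (1) its first $L$ coefficients do not depend on $z$. By Lemma~\ref{lem:row}, its last $n-L$ coefficients define an injective affine map $Z\to\RR^{n-L}$. This map is then bijective. Choose $z\in Z$ such that $A'=A_0+e_1z^T$ has $c_k(A')=\gamma_k$ for $k>L$.

Now let $X=e_1t^T$. We have $t_1=t_2=0$ and $A'e_1=\omega e_2$, so
\[
X^2=0,\qquad XA'X=0,\qquad [X,A']=e_1r^T-\omega e_2t^T.
\]
This commutator is nonzero exactly at the edges of types (E2) and (E3). For every $\lambda$, the matrix
\[
A=(I-\lambda X)\,A'\,(I+\lambda X)=A_0+e_1(z-\lambda r)^T+\lambda\omega\, e_2t^T
\]
is similar to $A'$ and satisfies $A_H=B$. For large $\lambda>0$ its entries of type (E2) are negative and those of type (E3) are positive. Hence $A\in Q(G)$.

(3) Use the same argument with ``nonzero'' in place of the sign conditions. Each of the successive choices of $\theta$, $\omega$ and $\lambda$ has to avoid only finitely many elements of $F$.
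\end{proof}

\begin{re}
The proof uses commutators in two opposite ways. No nonzero commutator is supported in the first row, so that row controls the coefficients. One commutator is supported on all the edges (E2) and (E3), so the signs of those edges impose no restriction.
\end{re}

\subsection{A criterion based on path sums}

\begin{de}
A \emph{network} is an acyclic signed directed graph $\calN$ with two distinguished vertices $\sigma\neq\tau$, such that no edge enters $\sigma$, no edge leaves $\tau$, and $\sigma\to\tau$ is not an edge. Given weights on the edges, the \emph{path sum} $g_\ell$ is the total weight of the paths of length $\ell$ from $\sigma$ to $\tau$.

For a finite set $\Lambda\subseteq\{2,3,\ldots\}$, we say that $\calN$ is \emph{$\Lambda$-arbitrary} if $(g_\ell)_{\ell\in\Lambda}$ takes every value in $\RR^\Lambda$ on weights with the prescribed signs. It is \emph{$\Lambda$-arbitrary over $F$} if every value in $F^\Lambda$ is taken on nonzero weights in $F$.
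\end{de}

Our networks are assembled from two kinds of ears. A \emph{link} of length $\ell\geq2$ from $u$ to $v$ is a path of $\ell$ positive edges whose internal vertices are new. Its weight can be any positive number, or any nonzero element of $F$. A \emph{double link} consists of two such paths of the same length, with the sign of one edge reversed. Its weight is defined as the sum of the weights of the two paths. This can be any real number, or any element of an infinite field $F$, including zero.

Given $\calN$ and $\Lambda$, put $L=1+\max(\Lambda\cup\{2\})$. Form a pattern $H$ by adding to $\calN$:
\begin{itemize}
\item a positive loop at $\tau$ and a negative loop at $\sigma$;
\item a positive edge $\tau\to\sigma$ and a negative edge $\sigma\to\tau$;
\item a double link of length $\ell$ from $\sigma$ to $\tau$, for each $\ell\in\{2,\ldots,L-1\}\setminus\Lambda$.
\end{itemize}
Number the vertices of $H$ so that $\tau$ comes last, and define $G(\calN,\Lambda)=H^{(L)}$. Observe that adding an edge to $\calN$, with the same numbering, adds just that edge to $G(\calN,\Lambda)$.

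\begin{prop}\label{prop:network}
The pattern $G=G(\calN,\Lambda)$ is irreducible and has the following properties.
\begin{enumerate}
\item Let $F$ be any field and $A\in Q_F(G)$. Then $c_{\ell+1}(A)=-\kappa g_\ell$ for all $\ell\in\Lambda$, where $\kappa\neq0$ is the weight of $\tau\to\sigma$ and $g_\ell$ is computed from the entries of $A$ on $\calN$.
\item If $\calN$ is $\Lambda$-arbitrary, then $G$ is spectrally arbitrary.
\item If $\calN$ is $\Lambda$-arbitrary over an infinite field $F$, then the zero-nonzero pattern of $G$ is spectrally arbitrary over $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Every cycle of $H$ other than the two loops contains the edge $\tau\to\sigma$. So the loops are the only two disjoint cycles of $H$. For $B\in\Theta_H$, formula \eqref{eq:cycles} shows that $c_1(B)$ and $c_2(B)$ are the coefficients of the $2\times2$ submatrix on $\tau,\sigma$, and that
\[
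c_{\ell+1}(B)=-\kappa\,(g_\ell+f_\ell)\qquad(2\leq\ell\leq L-1).
\]
Here $f_\ell$ is the weight of the added double link of length $\ell$, and $f_\ell=0$ for $\ell\in\Lambda$. Together with Proposition~\ref{prop:completion}(1), this proves (1).

For (2) and (3), let target coefficients $\gamma_1,\ldots,\gamma_n$ be given. By Example~\ref{ex:T2} we can obtain $\gamma_1$ and $\gamma_2$ with $\kappa=1$. Choose weights on $\calN$ with $g_\ell=-\gamma_{\ell+1}$ for $\ell\in\Lambda$. For the other lengths put $f_\ell=-\gamma_{\ell+1}-g_\ell$. The resulting matrix $B$ has the right first $L$ coefficients, and Proposition~\ref{prop:completion} supplies the rest.
\end{proof}

\section{Constructions}
\label{sec:constructions}

\subsection{A switch}
We need a pair of path sums that takes every value as long as a certain quantity $y$ vanishes, but avoids $(0,0)$ as soon as $y\neq0$. The idea is to apply a variable invertible linear map to the vector $(w,y)$, where $w$ is free. If the map can turn the first axis into any direction, then the images of that axis fill the plane. On the other hand, no invertible map sends a vector with $y\neq0$ to the origin. Two shears suffice:
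\[
\Phi=\bigl(\alpha_1(bw+y),\ \alpha_2(bw+y)+\rho w\bigr).
\]

\begin{lem}\label{lem:switch}
\begin{enumerate}
\item If $y=0$, then $\Phi$ takes every value in $\RR^2$ with $b,w\in\RR$ and $\alpha_1,\alpha_2,\rho>0$. It takes every value in $F^2$, for an infinite field $F$, with $b,w\in F$ and $\alpha_1,\alpha_2,\rho\neq0$.
\item Over any field, if $y,\alpha_1,\rho\neq0$, then $\Phi\neq(0,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $(\gamma,\gamma')$ be given, and take $\alpha_1=\rho=1$. If $\gamma=0$, take $b=0$, $w=\gamma'$ and $\alpha_2=1$. Otherwise choose a positive (respectively, nonzero) $\alpha_2$ such that $w=\gamma'-\alpha_2\gamma$ is nonzero, and put $b=\gamma/w$.

(2) If $\Phi=(0,0)$, then $bw+y=0$. Hence $w=0$, and therefore $y=0$.
\end{proof}

\subsection{Prescribing the spectrally arbitrary superpatterns}
To prove Theorem~\ref{thm:main} we use one switch for each set outside $\calF$, and arrange that it is triggered by that set only.

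\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with vertices $\sigma=v_0,v_1,\ldots,v_k$ and $\tau$. For $i\in[k]$, join $v_{i-1}$ to $v_i$ by a link of length $1+2^{i+1}$. The $i$-th distinguished non-edge is $v_{i-1}\to v_i$.

Suppose that the distinguished edges numbered by $J$ have been added. A path from $\sigma$ to $v_k$ is determined by the set $M\subseteq J$ of distinguished edges that it uses. Its length is
\[
k+4\nu(M),\qquad\text{where}\quad \nu(M)=\sum_{i\in[k]\setminus M}2^{i-1}.
\]
The function $\nu$ is injective on the subsets of $[k]$ and satisfies $0\leq\nu<2^k$. Let $m(M)$ be the weight of this path, and put $m(M)=0$ if $M\not\subseteq J$. Thus $m(M)\neq0$ if and only if $M\subseteq J$.

Assign distinct positive multiples $\lambda_I$ of $2^{k+3}$ to the sets $I\subseteq[k]$ with $I\notin\calF$. For each such $I$, add two vertices $U_I,V_I$ and the ears in the following table. All the lengths are at least $2$. In the names of the weights we suppress the index $I$.
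\[
\begin{array}{llll}
\text{ends}&\text{type}&\text{length}&\text{weight}\\ \hline
v_k\text{ to }V_I&\text{link}&\lambda_I-k-4\nu(I)&q\\
v_k\text{ to }V_I&\text{double link, for each }j\in[k]\setminus I&\lambda_I-k-4\nu(\{j\})&q_j\\
\sigma\text{ to }U_I&\text{double link}&2&w\\
U_I\text{ to }V_I&\text{double link}&\lambda_I-2&b\\
V_I\text{ to }\tau&\text{link}&2&\alpha_1\\
V_I\text{ to }\tau&\text{link}&4&\alpha_2\\
U_I\text{ to }\tau&\text{link}&\lambda_I+2&\rho
\end{array}
\]
Call the resulting network $\calN_J$, and let $\Lambda$ consist of all the numbers $\lambda_I+2$ and $\lambda_I+4$. Put $G=G(\calN_\emptyset,\Lambda)$, so that $G_J=G(\calN_J,\Lambda)$.

We compute the path sums. Every path from $\sigma$ to $V_I$ has length $\lambda_I+4\mu$ for an integer $\mu$ with $|\mu|<2^k$. Since $\nu$ is injective, the paths with $\mu=0$ have total weight $bw+y_I$, where
\[
y_I=q\,m(I)+\sum_{j\in[k]\setminus I}q_j\,m(\{j\}).
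\]
A path from $\sigma$ to $\tau$ either passes through some $V_I$ and has length $\lambda_I+4\mu+2$ or $\lambda_I+4\mu+4$, or it ends with the link from some $U_I$ and has length $\lambda_I+4$. The $\lambda_I$ are distinct multiples of $2^{k+3}$ and $|4\mu|<2^{k+2}$. Hence only the paths that belong to $I$ and have $\mu=0$ contribute to the lengths $\lambda_I+2$ and $\lambda_I+4$. We conclude that
\begin{equation}\label{eq:window}
(g_{\lambda_I+2},\,g_{\lambda_I+4})=\bigl(\alpha_1(bw+y_I),\ \alpha_2(bw+y_I)+\rho w\bigr).
\end{equation}

Suppose that $J\in\calF$. Fix any admissible weights on the edges and links between $v_0,\ldots,v_k$. For each $I\notin\calF$ take $q=1$. We claim that the $q_j$ can be chosen so that $y_I=0$. If $I\not\subseteq J$, then $m(I)=0$ and we take all $q_j=0$. If $I\subseteq J$, then there is a $j\in J\setminus I$, because $I\neq J$. As $m(\{j\})\neq0$, we can solve $y_I=0$ for $q_j$. The weights in the table are independent for different $I$. So by \eqref{eq:window} and Lemma~\ref{lem:switch}(1), the network $\calN_J$ is $\Lambda$-arbitrary, both with signs and over every infinite field. Proposition~\ref{prop:network} gives part (1).

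Suppose that $J\notin\calF$, and let $A\in Q_F(G_J)$. For $j\notin J$ we have $m(\{j\})=0$, so $y_J=q\,m(J)\neq0$. By \eqref{eq:window}, Lemma~\ref{lem:switch}(2) and Proposition~\ref{prop:network}(1), the coefficients $c_{\lambda_J+3}(A)$ and $c_{\lambda_J+5}(A)$ are not both zero. In particular, $A$ is not nilpotent. Both indices are odd. If $A$ were real with all eigenvalues on the imaginary axis, then $\chi_A$ would be a product of factors $s$ and $s^2+\beta$, and all coefficients of odd index would vanish. This proves part (2).
\end{proof}

\subsection{Small counterexamples}
We now place a switch in the last two coefficients, where the second shear can be carried out by multiplication with a linear polynomial modulo $s^2$. A single row of feedback edges will be enough for the other coefficients.

For $n\geq8$, consider the matrices $A=(a_{ij})$ with the following entries and zeros elsewhere:
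\begin{itemize}
\item $a_{41}=1$, and $a_{j+1,j}=1$ for $2\leq j<n$;
\item $a_{11}=a$, $a_{44}=x$, $a_{n-1,n-1}=-b$ and $a_{nn}=-b'$;
\item $a_{n-3,n-2}=-e$ and $a_{n-1,n}=d$;
\item $a_{2,n-4}=-z$, $a_{2,n-2}=z'$ and $a_{2n}=-y$;
\item $a_{1j}$ for $4\leq j\leq n$.
\end{itemize}
Let $S_n$ be the sign pattern given by
\[
a,x,b,b',e,d,z,z'>0,\qquad (-1)^{j+1}a_{1j}>0\quad(4\leq j\leq n),\qquad y=0.
\]
Let $S_n^+$ and $S_n^-$ be its superpatterns with $y>0$ and $y<0$, respectively.

\begin{ex}
For $n=8$, the matrix $A$ and the pattern $S_8$ are
\[
\setlength{\arraycolsep}{2.6pt}
\begin{bmatrix}
a&0&0&a_{14}&a_{15}&a_{16}&a_{17}&a_{18}\\
0&0&0&-z&0&z'&0&-y\\
0&1&0&0&0&0&0&0\\
1&0&1&x&0&0&0&0\\
0&0&0&1&0&-e&0&0\\
0&0&0&0&1&0&0&0\\
0&0&0&0&0&1&-b&d\\
0&0&0&0&0&0&1&-b'
\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
+&0&0&-&+&-&+&-\\
0&0&0&-&0&+&0&\boxed{0}\\
0&+&0&0&0&0&0&0\\
+&0&+&+&0&0&0&0\\
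0&0&0&+&0&-&0&0\\
0&0&0&0&+&0&0&0\\
0&0&0&0&0&+&-&+\\
0&0&0&0&0&0&+&-
\end{bmatrix}.
\]
The box marks the position to be filled.
\end{ex}

The entries equal to $1$ form a spanning tree of the underlying undirected graph. Thus every matrix with pattern $S_n$ or $S_n^\pm$ is brought into the above form by a positive diagonal similarity. Put
\[
p(s)=(s+b)(s+b')-d=s^2+p_1s+p_0,\qquad w=ze-z'.
\]
For $4\leq j\leq n$, let $P_j$ be the characteristic polynomial of the principal submatrix on $j+1,\ldots,n$. It is monic of degree $n-j$, and explicitly
\begin{gather*}
P_n=1,\qquad P_{n-1}=s+b',\qquad P_{n-2}=p,\qquad P_{n-3}=sp,\\
P_j=s^{n-4-j}(s^2+e)\,p\qquad(4\leq j\leq n-4).
\end{gather*}

\begin{lem}\label{lem:charpoly}
We have
\[
\chi_A(s)=(s-a)\Bigl(s^2(s-x)P_4+(zs^2+w)\,p+y\Bigr)-s^2\sum_{j=4}^n a_{1j}P_j .
\]
\end{lem}
\begin{proof}
The cycles are the four loops, the $2$-cycles on $\{n-3,n-2\}$ and $\{n-1,n\}$, the cycles $C_j=(1,4,5,\ldots,j,1)$ for $4\leq j\leq n$, and the cycles $D_j=(2,3,4,\ldots,j,2)$ for $j\in\{n-4,n-2,n\}$. All $C_j$ and $D_j$ contain vertex $4$, so a term of \eqref{eq:cycles} involves at most one of them. The terms with none of them contribute $(s-a)s^2(s-x)P_4$ to $\chi_A$. Those with $C_j$ contribute $-a_{1j}s^2P_j$, and those with $D_j$ contribute $-a_{2j}(s-a)P_j$. It remains to note that
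\[
zP_{n-4}-z'P_{n-2}+yP_n=(zs^2+w)\,p+y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The pattern $S_n$ is irreducible, since the cycles $C_n$ and $D_{n-4}$ meet and together contain all vertices.

\emph{The superpatterns.} By Lemma~\ref{lem:charpoly},
\begin{equation}\label{eq:mod}
\chi_A(s)\equiv(s-a)(y+wp_0+wp_1s)\pmod{s^2}.
\end{equation}
Here $a>0$ and $p_1=b+b'>0$. If $s^2$ divides $\chi_A$, then $wp_1=0$ and $y+wp_0=0$, so $y=0$. Hence no matrix with pattern $S_n^+$ or $S_n^-$ has $0$ as a multiple eigenvalue.

\emph{The pattern $S_n$ is spectrally arbitrary.} Let $f=s^n+\sum_{k=1}^n\gamma_ks^{n-k}$ be given. For $\varepsilon>0$ put
\[
f_\varepsilon=s^n+\sum_{k=1}^n\gamma_k\varepsilon^{2k}s^{n-k}.
\]
If $\chi_A=f_\varepsilon$, then $\varepsilon^{-2}A$ has characteristic polynomial $f$. So it suffices to realize $f_\varepsilon$ for one small $\varepsilon$. Take $y=0$ and
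\begin{gather*}
a=e=z=\varepsilon,\qquad b=b'=\tfrac12,\qquad x=1-\varepsilon-\gamma_1\varepsilon^2,\\
w=-\varepsilon^{2n-3}(\gamma_{n-1}+\gamma_n\varepsilon),\qquad
p_0=\frac{\gamma_n\varepsilon^2}{\gamma_{n-1}+\gamma_n\varepsilon},
\end{gather*}
with $p_0=0$ if $\gamma_{n-1}=\gamma_n=0$. This means that $z'=\varepsilon^2-w$ and $d=\frac14-p_0$. In all cases $p_0$ is defined for small $\varepsilon$ and tends to $0$ with $\varepsilon$; note that $p_0=\varepsilon$ if $\gamma_{n-1}=0\neq\gamma_n$. Therefore $a,x,b,b',e,d,z,z'$ are positive for small $\varepsilon$.

Consider the polynomial
\[
T_\varepsilon=(s-a)\bigl(s^2(s-x)P_4+(zs^2+w)\,p\bigr).
\]
It is monic of degree $n$, and its coefficient of $s^{n-1}$ is $1-a-x=\gamma_1\varepsilon^2$. Its constant term is $-\varepsilon wp_0=\gamma_n\varepsilon^{2n}$, and its coefficient of $s$ is $wp_0-\varepsilon w=\gamma_{n-1}\varepsilon^{2n-2}$. Hence $R_\varepsilon=(T_\varepsilon-f_\varepsilon)/s^2$ is a polynomial of degree at most $n-4$. The polynomials $P_4,\ldots,P_n$ are a basis of the space of such polynomials. Define the $a_{1j}$ by
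\[
R_\varepsilon=\sum_{j=4}^n a_{1j}P_j .
\]
Then $\chi_A=f_\varepsilon$ by Lemma~\ref{lem:charpoly}, and only the signs of the $a_{1j}$ remain to be checked.

As $\varepsilon\to0$, the basis converges to the basis
\[
\bar P_j=s^{n-j}+s^{n-j-1}\quad(4\leq j\leq n-2),\qquad \bar P_{n-1}=s+\tfrac12,\qquad \bar P_n=1,
\]
and $R_\varepsilon$ converges to $s(s-1)\bar P_4-s^{n-2}=-s^{n-4}$. A telescoping sum gives
\[
-s^{n-4}=\sum_{j=4}^{n-1}(-1)^{j+1}\bar P_j+\frac{(-1)^{n+1}}{2}\,\bar P_n .
\]
Thus $a_{1j}$ has sign $(-1)^{j+1}$ for small $\varepsilon$, and $A\in Q(S_n)$.

\emph{The subpatterns.} Suppose that a spectrally arbitrary subpattern of $S_n$ is reducible. Then it has a strongly connected component $C$ that does not contain vertex $4$. The characteristic polynomial of the block on $C$ divides that of the whole matrix. So the pattern on $C$ must allow both a nilpotent matrix and a nonsingular one, and $C$ is not a single vertex. The only cycles that avoid vertex $4$ are loops and the two disjoint $2$-cycles, so $C$ is the vertex set of one of these $2$-cycles. The diagonal entries on $C$ are nonpositive, so they vanish in a nilpotent block. But then the determinant of the block is nonzero, a contradiction.

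In particular, a minimal spectrally arbitrary subpattern of $S_n$ is irreducible, and it has $S_n^+$ as a superpattern.
\end{proof}

\begin{re}
Equation~\eqref{eq:mod} shows why Theorem~\ref{thm:NJ} does not apply to $S_n$. Every nilpotent matrix with this pattern has $w=0$, and there the differentials of $c_{n-1}$ and $c_n$ on the pattern are both multiples of $dw$. So the nilpotent-Jacobian hypothesis is not necessary even for irreducible sign patterns. For reducible patterns this was shown in \cite{Shitov}, in answer to a question from \cite{DJOD,BVV}.
\end{re}

\subsection{Patterns without a spectrally arbitrary signing}
The last construction uses the fact that three nonzero real numbers cannot have pairwise opposite signs.

\begin{proof}[Proof of Theorem~\ref{thm:signing}]
Let $\calN$ consist of vertices $\sigma,u,v,\tau$ and the following ears:
\begin{itemize}
\item a double link of length $2$ and weight $w$ from $\sigma$ to $u$;
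\item three links of lengths $2,3,5$ and weights $x_1,x_2,x_3$ from $u$ to $v$;
\item three links of lengths $2,3,5$ and weights $y_1,y_2,y_3$ from $v$ to $\tau$.
\end{itemize}
For $\Lambda=\{7,9,10\}$ the path sums are
\[
g_7=w(x_1y_2+x_2y_1),\qquad g_9=w(x_1y_3+x_3y_1),\qquad g_{10}=w(x_2y_3+x_3y_2).
\]

We first show that $\calN$ is $\Lambda$-arbitrary over $\RR$, that is, with nonzero weights of any signs. The value $(0,0,0)$ is obtained with $w=0$. Given $(\gamma_{12},\gamma_{13},\gamma_{23})\neq(0,0,0)$, consider the three nonzero linear forms
\begin{align*}
\xi_1&=\gamma_{12}y_3+\gamma_{13}y_2-\gamma_{23}y_1,\\
\xi_2&=\gamma_{12}y_3-\gamma_{13}y_2+\gamma_{23}y_1,\\
\xi_3&=-\gamma_{12}y_3+\gamma_{13}y_2+\gamma_{23}y_1.
\end{align*}
Choose nonzero $y_1,y_2,y_3$ at which none of them vanishes, and put $w=1$ and $x_i=y_i\xi_i/(2y_1y_2y_3)$. Then all $x_i$ are nonzero and $x_iy_j+x_jy_i=\gamma_{ij}$ for $i<j$. By Proposition~\ref{prop:network}(3), the irreducible zero-nonzero pattern of $G(\calN,\Lambda)$ is spectrally arbitrary over $\RR$.

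Now fix any signing of this zero-nonzero pattern. It determines the signs of $x_1y_1$, $x_2y_2$ and $x_3y_3$. Two of them agree, say those with indices $i<j$. Then $x_iy_j$ and $x_jy_i$ have the same sign, so their sum is never zero. If the corresponding path sum vanishes, then $w=0$, and the other two path sums vanish as well. By Proposition~\ref{prop:network}(1), one of the coefficients $c_8,c_{10},c_{11}$ can vanish on this signing only if all three do. Hence the signing is not spectrally arbitrary.
\end{proof}

\section{Conclusions and future work}
\label{sec:conclusions}
Starting from the commutator description of the kernel of $d_Ac$ used in \cite{BD}, we have shown that any finite list of path sums in an acyclic graph can be isolated among the coefficients of an irreducible pattern, with all other coefficients free. This led to irreducible patterns whose spectral arbitrariness depends on a set of added edges in any prescribed way, and to explicit irreducible counterexamples to the superpattern conjecture in every order $n\geq8$. The generic form of the conjecture, Proposition~\ref{prop:generic}, remains true.

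We have not determined the smallest order of an irreducible counterexample, and we do not claim that it is $8$. Our patterns also depend on long directed cycles, so they say nothing about tree patterns.

Finally, Theorem~\ref{thm:main} concerns only the distinguished positions of a pattern. It would be interesting to know whether a spectrally arbitrary pattern can have a superpattern without any zero entries that is not spectrally arbitrary. A related question is whether a sign pattern all of whose superpatterns, including itself, are spectrally arbitrary must satisfy the hypothesis of Theorem~\ref{thm:NJ}.

\begin{thebibliography}{BMOD04}

\bibitem[BD16]{BD}
J.A. Baaijens and J.~Draisma.
\newblock On the existence of identifiable reparametrizations for linear compartment models.
\newblock {\em SIAM J. Appl. Math.}, 76:1577--1605, 2016. arXiv:1509.02551.

\bibitem[BMOD04]{BMOD}
T.~Britz, J.J. McDonald, D.D. Olesky, and P.~van~den Driessche.
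\newblock Minimal spectrally arbitrary sign patterns.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 26:257--271, 2004.

\bibitem[BVV12]{BVV}
H.~Bergsma, K.N. Vander~Meulen, and A.~Van~Tuyl.
\newblock Potentially nilpotent patterns and the nilpotent-Jacobian method.
\newblock {\em Linear Algebra Appl.}, 436:4433--4445, 2012.

\bibitem[CF12]{CF}
M.S. Cavers and S.M. Fallat.
\newblock Allow problems concerning spectral properties of patterns.
\newblock {\em Electron. J. Linear Algebra}, 23:731--754, 2012.

\bibitem[CM07]{CM}
L.~Corpuz and J.J. McDonald.
\newblock Spectrally arbitrary zero-nonzero patterns of order 4.
\newblock {\em Linear Multilinear Algebra}, 55:249--273, 2007.

\bibitem[COD09]{COD}
M.~Catral, D.D. Olesky, and P.~van~den Driessche.
\newblock Allow problems concerning spectral properties of sign pattern matrices: a survey.
\newblock {\em Linear Algebra Appl.}, 430:3080--3094, 2009.

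\bibitem[DJOD00]{DJOD}
J.H. Drew, C.R. Johnson, D.D. Olesky, and P.~van~den Driessche.
\newblock Spectrally arbitrary patterns.
\newblock {\em Linear Algebra Appl.}, 308:121--137, 2000.

\bibitem[FHLS22]{FHLS}
S.M. Fallat, H.T. Hall, J.C.-H. Lin, and B.L. Shader.
\newblock The bifurcation lemma for strong properties in the inverse eigenvalue problem of a graph.
\newblock {\em Linear Algebra Appl.}, 648:70--87, 2022.

\bibitem[GS12]{GS1}
C.~Garnett and B.L. Shader.
\newblock A proof of the $T_n$ conjecture: centralizers, Jacobians and spectrally arbitrary sign patterns.
\newblock {\em Linear Algebra Appl.}, 436:4451--4458, 2012.

\bibitem[GS13]{GS2}
C.~Garnett and B.L. Shader.
\newblock The nilpotent-centralizer method for spectrally arbitrary patterns.
\newblock {\em Linear Algebra Appl.}, 438:3836--3850, 2013.

\bibitem[KO26]{KO}
S.~Koljan\v{c}i\'c and P.~Oblak.
\newblock Combinatorial aspects of the non-symmetric strong spectral property for graphs.
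\newblock arXiv:2604.21552, 2026.

\bibitem[KSVW16]{KSVW}
I.-J. Kim, B.L. Shader, K.N. Vander~Meulen, and M.~West.
\newblock Spectrally arbitrary pattern extensions.
\newblock arXiv:1612.03112, 2016.

\bibitem[MM17]{MM}
J.J. McDonald and T.C. Melvin.
\newblock Spectrally arbitrary zero-nonzero patterns and field extensions.
\newblock {\em Linear Algebra Appl.}, 519:146--155, 2017.

\bibitem[MTD05]{MTD}
G.~MacGillivray, R.M. Tifenbach, and P.~van~den Driessche.
\newblock Spectrally arbitrary star sign patterns.
\newblock {\em Linear Algebra Appl.}, 400:99--119, 2005.

\bibitem[ODV17]{ODV}
D.D. Olesky, P.~van~den Driessche, and K.N. Vander~Meulen.
\newblock Bordering for spectrally arbitrary sign patterns.
\newblock arXiv:1708.09237, 2017.

\bibitem[Shi18]{Shitov}
Y.~Shitov.
\newblock Counterexamples on spectra of sign patterns.
\newblock {\em Proc. Amer. Math. Soc.}, 146(9):3709--3713, 2018.

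\bibitem[Won67]{Wonham}
W.M. Wonham.
\newblock On pole assignment in multi-input controllable linear systems.
\newblock {\em IEEE Trans. Automat. Control}, 12:660--665, 1967.

\end{thebibliography}

\end{document}
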